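\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Perc}{\mathrm{Perc}}

\begin{document}

\title{A short proof of the convergence of the threshold\\
of spread-out contact process percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider the contact process on $\Z^d$, $d\ge2$, with infection rate
$\lambda$ and range $R$. Let $\lambda_p(R)$ be the threshold for
nearest-neighbour percolation of the infected sites under its upper invariant
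measure. R\'ath and Valesin proved that $\lambda_p(R)\to1/(1-p_c)$ as
$R\to\infty$, where $p_c$ is the critical density of Bernoulli site percolation.
We give a short proof that uses no multi-scale renormalization. We show that, on
any set which occupies a small fraction of every ball of radius $R$, the upper
invariant measure lies stochastically between two product measures with densities
close to $1-1/\lambda$. Both percolation and its absence can be detected on such
sets.
\end{abstract}

\section{Introduction}

\subsection{Spread-out contact process}

Let $B(x,R)$ be the $\ell^\infty$-ball in $\Z^d$ with center $x$ and radius
$R\in\mathbb{N}$, and let $B(R)=B(0,R)$. In the \emph{spread-out contact process}
with infection rate $\lambda$ and range $R$, each site of $\Z^d$ is healthy (state
$0$) or infected (state $1$). An infected site $x$ becomes healthy at rate one,
and at rate $\lambda$ it infects a uniformly chosen site of $B(x,R)$. If all sites
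are infected initially, the law of the process converges to the \emph{upper
invariant measure} $\mu_{\lambda,R}$. This measure is translation invariant and
stochastically increasing in $\lambda$. We refer to \cite[Part I]{Li99} for
background.

For large $R$, the infection started from one site resembles a branching process
with birth rate $\lambda$ and death rate one. For $\lambda>1$, this branching
process survives with probability
\[
\rho=\rho(\lambda):=1-1/\lambda .
\]
Bramson, Durrett and Swindle \cite{BDS89} showed that, as $R\to\infty$, the
survival threshold $\lambda_c(R)$ of the contact process tends to one and the
density of $\mu_{\lambda,R}$ tends to $\rho$.

\subsection{Percolation under the upper invariant measure}

Let $\Perc$ be the event that the infected sites contain an infinite
nearest-neighbour cluster, and let
\[
\lambda_p(R):=\sup\{\,\lambda:\mu_{\lambda,R}(\Perc)=0\,\}.
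\]
We write $\pi_p$ for the Bernoulli product measure with density $p$, and
$p_c\in(0,1)$ for the critical density of site percolation on $\Z^d$, $d\ge2$. Our
aim is to reprove the following result of R\'ath and Valesin
\cite[Theorem 1.2]{RV22}.

\begin{theorem}\label{thm_main}
For every $d\ge2$,
\[
\lim_{R\to\infty}\lambda_p(R)=\frac1{1-p_c}.
\]
\end{theorem}

In particular, $\lambda_c(R)<\lambda_p(R)$ for large $R$. Liggett and Steif
\cite{LS06} had asked about this strict inequality for the nearest-neighbour
process. That question is open on $\Z^d$; Fernley and Jacob \cite{FJ26} have
answered it on regular trees.

R\'ath and Valesin point out that Theorem \ref{thm_main} would be immediate if
$\mu_{\lambda,R}$ were known to lie between $\pi_{\rho-\varepsilon}$ and
$\pi_{\rho+\varepsilon}$ for large $R$ \cite[Question 1.4]{RV22}. We do not decide
that question. Our main observation is that the comparison is easy on sparse sets,
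and that sparse sets are enough.

\begin{definition}[Sparse set]
A set $Z\subseteq\Z^d$ is $(\delta,R)$-\emph{sparse} if
$|Z\cap B(x,R)|\le\delta|B(R)|$ for every $x\in\Z^d$.
\end{definition}

Below, $\preceq$ is stochastic domination and $\nu|_Z$ is the marginal of $\nu$ on
$\{0,1\}^Z$.

\begin{theorem}[Comparison on sparse sets]\label{thm_sparse}
Let $\lambda>1$ and $0<\varepsilon<\min\{\rho,1-\rho\}$. There are $\delta>0$ and
$R_0$ such that, for all $R\ge R_0$ and all $(\delta,R)$-sparse sets $Z$,
\[
\pi_{\rho-\varepsilon}|_Z\ \preceq\ \mu_{\lambda,R}|_Z\ \preceq\
\pi_{\rho+\varepsilon}|_Z .
\]
\end{theorem}

The first inequality relies on a cruder bound that holds on the whole lattice.

\begin{theorem}[Domination uniform in the range]\label{thm_uniform}
Let $\lambda>1$. There are $\theta>0$ and $R_1$ such that
$\pi_\theta\preceq\mu_{\lambda,R}$ for all $R\ge R_1$.
\end{theorem}

Several earlier results are close to these. Liggett and Steif
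\cite[Corollary 4.1]{LS06} proved that the upper invariant measure of the
supercritical nearest-neighbour process dominates some non-trivial product measure.
We use their method; the point of Theorem \ref{thm_uniform} is that $\theta$ does
not depend on $R$. A domination result for a coarse-grained version of
$\mu_{\lambda,R}$ is \cite[Theorem 3.3]{RV22}. Product lower bounds on thin sets
appear in \cite{vdBB18} for space-time slabs and in \cite{FJ26} for lines in a tree.

\subsection{Ideas and structure of proof}

By duality, a site is infected under $\mu_{\lambda,R}$ when the infection started
from it survives. We explore the infections started from the sites of a sparse set
one at a time, for a fixed time $T$. We abandon an exploration when it grows too
large or hits a site that has already been used. The used sites then stay sparse,
so each exploration looks like a branching random walk \emph{whatever happened in
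the earlier ones} (Lemma \ref{lem_explore}). This one lemma is applied three times.
\begin{enumerate}[(i)]
\item Extinction by time $T$ gives the upper bound in Theorem \ref{thm_sparse}.
\item Growth by time $T$ drives a block construction, which gives Theorem
\ref{thm_uniform}.
\item An infection that survives to time $T$ is large, so it is likely to meet the
product configuration supplied by Theorem \ref{thm_uniform}. This gives the lower
bound in Theorem \ref{thm_sparse}.
\end{enumerate}
Theorem \ref{thm_main} then reduces to two facts. An infinite path crosses many
well-separated balls, whose union is sparse. Supercritical Bernoulli percolation
already percolates on a sparse set, namely a slab or a coarse grid.

From \cite{RV22} we keep the comparison with branching random walks up to a finite
time, and the idea of placing an independent copy of $\mu_{\lambda,R}$ at that
time. The pairing of a block construction with the Liggett--Steif method is also
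found there, and block constructions for this process go back to \cite{BDS89}. We do
not need the multi-scale scheme of \cite{Ra15}, the generating function and heat
kernel bounds for collisions, the supermartingale estimates in a box, the
discrete-time version of \cite{LS06}, or local uniqueness of supercritical clusters.
No result of \cite{RV22} or \cite{BDS89} is used.

Section \ref{s_notation} fixes notation and states the results that we quote.
Section \ref{s_coupling} contains the exploration lemma and derives Theorem
\ref{thm_sparse} from it and Theorem \ref{thm_uniform}. Theorem \ref{thm_uniform} is
proved in Section \ref{s_uniform}, and Theorem \ref{thm_main} in Section
\ref{s_main}.

\section{Notation and standard facts}\label{s_notation}

We write $|x|$ for the $\ell^\infty$-norm and identify a configuration with its set
of infected sites. Throughout, $\lambda>1$ and $\mu=\mu_{\lambda,R}$. Constants may
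depend on $d$ and $\lambda$, but not on $R$.

We will use the usual \emph{sequential coupling}: if $Y_1,\dots,Y_n\in\{0,1\}$ are
adapted to a filtration $(\F_i)$ and $\PP(Y_i=1\mid\F_{i-1})\ge p$ for all $i$, then
$(Y_i)$ dominates an i.i.d.\ Bernoulli($p$) sequence. By compactness, domination on
an infinite set follows from domination on all of its finite subsets.

\subsection{Graphical construction}

Each site $x$ carries an independent \emph{clock}. It consists of a Poisson process
of recovery marks of rate one and a Poisson process of arrows of rate $\lambda$.
Each arrow points from $x$ to an independent uniform site of $B(x,R)$. An infection
path moves forward in time, may follow arrows, and avoids recovery marks. Let
$I_t^A$ be the set of sites reached at time $t$ by infection paths from
$A\times\{0\}$, and let $I_t^x=I_t^{\{x\}}$. By self-duality
\cite[Part I, Section 1]{Li99}, the set
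\begin{equation}\label{eq_dual}
\xi:=\{\,x: I_t^x\neq\varnothing\text{ for all }t\,\}
\end{equation}
has law $\mu$. Hence, for finite $A$,
\[
u(A):=\mu(\xi\cap A=\varnothing)=\PP(I^A_t=\varnothing\text{ for some }t)>0 .
\]
Cutting the infection paths at a time $T$ gives
\begin{equation}\label{eq_cut}
\xi=\{\,x: I_T^x\cap\xi'\ne\varnothing\,\},
\end{equation}
where $\xi'$ has law $\mu$ and is independent of the clocks on $[0,T]$.

\subsection{Branching random walk}

Let $(\zeta_t^x)$ be the branching random walk started from one particle at $x$.
Particles die at rate one and give birth at rate $\lambda$, and a particle at $y$
places its child uniformly in $B(y,R)$. We write $\zeta_t^x(Q)$ for the number of
particles in a set $Q$, and $|\zeta_t|$ for the total number. A finite set of sites
is regarded as a configuration with one particle on each site.

The process $(|\zeta_t|)$ is a linear birth and death process whose law does not
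depend on $x$ or $R$. It does not explode, it dies out with probability $1/\lambda$,
and otherwise it tends to infinity. Thus
\begin{equation}\label{eq_gf}
\lim_{t\to\infty}\E\big[s^{|\zeta_t|}\big]=1/\lambda,\qquad 0\le s<1,
\end{equation}
where $0^0=1$. Let $(X_t)$ be the random walk from $0$ that jumps at rate $\lambda$
with steps uniform on $B(R)$. The first moment formula for branching random walks is
\begin{equation}\label{eq_mean}
\E\,\zeta_t^x(Q)=e^{(\lambda-1)t}\,\PP(x+X_t\in Q).
\end{equation}

\subsection{Quoted results}

We need one correlation inequality. It holds for the contact process on any graph of
bounded degree, and so for the spread-out process.
\begin{description}
\item[(F1)] \emph{Downward FKG} \cite[Theorem 3.3 and (20)]{vdBHK06}. Let $A$ be
finite. Under $\mu(\,\cdot\mid\xi\cap A=\varnothing)$, any two increasing events are
positively correlated, and hence so are any two decreasing events.
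\end{description}
We also need three classical facts about percolation. Let $E(y,L)$ be the event that
a nearest-neighbour path of sites in state $1$ joins $y$ to a site at distance $L$
from $y$. It depends only on the sites of $B(y,L)$.
\begin{description}
\item[(F2)] \emph{Sharpness} \cite{Me86,AB87}. If $p<p_c$, then $\pi_p(E(0,L))$
decays exponentially in $L$.
\item[(F3)] \emph{Slabs} \cite{GM90}. If $d\ge3$ and $p>p_c$, then for some $L$ the
slab $\Z^2\times\{0,\dots,L\}^{d-2}$ contains an infinite cluster $\pi_p$-almost
surely.
\item[(F4)] \emph{The plane.} If $d=2$ and $p>p_c$, then the $\pi_p$-probability of
crossing a rectangle of fixed aspect ratio, in either prescribed direction, tends to
one with its size \cite{Ru81,K82}. Moreover, a bond percolation on $\Z^2$ in which
vertex-disjoint sets of edges are independent percolates almost surely if all of its
marginals exceed a universal constant smaller than one \cite{LSS97}.
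\end{description}

\section{Exploring the infections from a sparse set}\label{s_coupling}

\begin{lemma}[Exploration]\label{lem_explore}
For all $T,\eta>0$ there is $\delta\in(0,1)$ with the following property. Let
$R\ge1$, and let $Z=\{x_1,\dots,x_n\}$ be $(\delta,R)$-sparse. Then there are a
filtration $(\F_i)_{0\le i\le n}$, determined by the clocks on $[0,T]$, and events
$G_i\in\F_i$, such that the sets
\[
F_i:=\begin{cases}I_T^{x_i}&\text{on }G_i,\\ \varnothing&\text{otherwise}\end{cases}
\]
are pairwise disjoint, $F_i$ is $\F_i$-measurable, and
\begin{equation}\label{eq_explore}
\E\big[f(F_i)\one_{G_i}\mid\F_{i-1}\big]\ \ge\ \E f(\zeta_T^{x_i})-\eta
\end{equation}
for each $i$ and each $[0,1]$-valued function $f$ of a finite particle
configuration.
\end{lemma}

We first show how the lemma is used.

\begin{proof}[Proof of Theorem \ref{thm_sparse}, given Theorem \ref{thm_uniform}]
Let $\theta$ and $R_1$ be as in Theorem \ref{thm_uniform}, and put $R_0=R_1$. By
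\eqref{eq_gf} we can fix $T$ with
\[
\PP(|\zeta_T|=0)\ge\frac1\lambda-\frac\varepsilon2,\qquad
\E\big[(1-\theta)^{|\zeta_T|}\big]\le\frac1\lambda+\frac\varepsilon2 .
\]
Apply Lemma \ref{lem_explore} with this $T$ and $\eta=\varepsilon/2$. We may assume
that $Z=\{x_1,\dots,x_n\}$ is finite. Let $\xi$ be given by \eqref{eq_dual}.

On the event $G_i\cap\{F_i=\varnothing\}$ we have $\xi(x_i)=0$. By
\eqref{eq_explore}, this event has conditional probability at least
$1/\lambda-\varepsilon$ given $\F_{i-1}$. Sequential coupling gives
$\mu|_Z\preceq\pi_{\rho+\varepsilon}|_Z$.

For the other inequality, Theorem \ref{thm_uniform} lets us couple the configuration
$\xi'$ in \eqref{eq_cut} with a configuration $\omega\subseteq\xi'$ of law
$\pi_\theta$, independent of the clocks on $[0,T]$. Then
\[
\xi(x_i)\ge Y_i:=\one[F_i\cap\omega\ne\varnothing].
\]
The sets $F_i$ are disjoint and $\omega$ is independent of $\F_n$. Therefore
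\[
\PP(Y_i=1\mid\F_{i-1},Y_1,\dots,Y_{i-1})
=\E\big[1-(1-\theta)^{|F_i|}\mid\F_{i-1}\big]
\stackrel{\eqref{eq_explore}}{\ge}\rho-\varepsilon .
\]
Sequential coupling gives $\pi_{\rho-\varepsilon}|_Z\preceq\mu|_Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_explore}]
Choose $K$ so that the branching random walk has at least $K$ births in $[0,T]$ with
probability at most $\eta/2$. Put $\delta=\min\{\eta,1\}/(2(K+1)^{d+2})$.

We proceed in stages $i=1,\dots,n$ and maintain a set of \emph{used} sites,
initially $Z$. In stage $i$ we follow the infection from $x_i$ during $[0,T]$,
looking only at the clocks of the sites that it currently occupies. Whenever one of
these sites sends an arrow, we add the target to the used set. We abandon the stage
at that moment if the target was already used, or if this is the $K$th arrow of the
stage. Let $G_i$ be the event that stage $i$ is not abandoned, and let $\F_i$ record
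everything seen in the first $i$ stages.

On $G_i$ we have found $I_T^{x_i}$. Each of its sites is either $x_i$ or was first
used in stage $i$. So the sets $F_i$ are adapted and disjoint.

Stage $i$ looks only at the clocks of $x_i$ and of newly used sites, and none of
these has been looked at before. Hence, given $\F_{i-1}$, the infection evolves as
$\zeta^{x_i}$ until the stage is abandoned. If that happens, we continue the
branching random walk with extra randomness. This gives a coupling in which
$F_i=\zeta_T^{x_i}$ on $G_i$. It remains to check that
$\PP(G_i^c\mid\F_{i-1})\le\eta$.

Each $x_j$ accounts for at most $K+1$ used sites, all within distance $KR$ of $x_j$.
A ball of radius $(K+1)R$ is covered by $(K+1)^d$ balls of radius $R$. So at all
times, and for all $y$, the number of used sites in $B(y,R)$ is at most
\[
(K+1)\,|Z\cap B(y,(K+1)R)|\le(K+1)^{d+1}\delta\,|B(R)| .
\]
Each arrow therefore hits a used site with conditional probability at most
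$(K+1)^{d+1}\delta$. A stage has at most $K$ arrows, so
\[
\PP(G_i^c\mid\F_{i-1})\le\eta/2+K(K+1)^{d+1}\delta\le\eta .\qedhere
\]
\end{proof}

\section{The upper invariant measure dominates Bernoulli, uniformly in the range}
\label{s_uniform}

This section proves Theorem \ref{thm_uniform}. Put $r=\lceil R/3\rceil$, so that
$3r-2\le R\le3r$. We partition $\Z^d$ into the cubes
$Q_z=rz+\{0,\dots,r-1\}^d$, $z\in\Z^d$, and we let $\Lambda_n=\{0,\dots,nr-1\}^d$.

\begin{proposition}[Large cubes are rarely empty]\label{prop_cube}
There are $c>0$ and $R_1$ such that $u(\Lambda_n)\le e^{-c|\Lambda_n|}$ for all
$R\ge R_1$ and $n\ge1$.
\end{proposition}

The passage from this estimate to domination is the argument of Liggett and Steif
\cite[Theorem 4.1]{LS06}. It is short, so we repeat it.

\begin{proof}[Proof of Theorem \ref{thm_uniform}]
Fix $R\ge R_1$. For finite $A$ let $h(x,A)=\mu(\xi(x)=0\mid\xi\cap A=\varnothing)$.
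By (F1), $h(x,A)$ is increasing in $A$. Order $\Z^d$ lexicographically, and let $A$
be a finite set of sites preceding $0$. We have
\[
u(\Lambda_n)=\prod_{x\in\Lambda_n}h\big(x,\{y\in\Lambda_n:y<x\}\big).
\]
The factor indexed by $x$ is at least $h(0,A)$ if $x+A\subseteq\Lambda_n$. The other
$o(|\Lambda_n|)$ factors are at least $h(0,\varnothing)>0$. Letting $n\to\infty$ in
Proposition \ref{prop_cube} gives $h(0,A)\le e^{-c}$.

If $A'$ is another finite set, then (F1) gives
\[
\mu(\xi(0)=1\mid\xi\cap A=\varnothing,\ A'\subseteq\xi)\ge1-h(0,A)\ge1-e^{-c}
\]
whenever the conditioning event has positive probability. By translation invariance
and sequential coupling in lexicographic order, $\pi_\theta\preceq\mu$ with
$\theta=1-e^{-c}$.
\end{proof}

\subsection{Comparison with oriented percolation}

The block construction needs only a first moment bound, which we prove in Section
\ref{ss_growth}. Let $e_1=(1,0,\dots,0)$.

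\begin{lemma}[Mean growth]\label{lem_growth}
There is $T>0$ such that $\E\,\zeta_T^x(Q)\ge4$ for all $R\ge1$, $z\in\Z^d$,
$x\in Q_z$ and $Q\in\{Q_z,Q_{z+e_1}\}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_cube}]
Take $T$ from Lemma \ref{lem_growth}, and choose $M\ge1$ with
$\E(|\zeta_T|-M)_+\le1$. Take $\delta$ from Lemma \ref{lem_explore} with this $T$ and
$\eta=1/M$. Put
\[
N=\lfloor\delta(r/7)^d\rfloor,\qquad\gamma=2\exp\big(-N/(2M^2)\big).
\]
A ball of radius $R$ meets at most $7^d$ of the cubes $Q_z$. So a set with at most
$N$ sites in each cube is $(\delta,R)$-sparse. We assume that $R$ is so large that
$N\ge1$ and $3\gamma^{1/4}\le1/2$.

\smallskip
\emph{Step 1: blocks.} We construct finite sets $W_m\subseteq\Z^d$, determined by the
clocks on $[0,mT]$, such that
\begin{equation}\label{eq_wet}
|I_{mT}^{\Lambda_n}\cap Q_z|\ge N\qquad\text{for all }z\in W_m .
\end{equation}
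Start with $W_0=\{0,\dots,n-1\}^d$. Given the clocks on $[0,mT]$, select $N$ sites of
$I_{mT}^{\Lambda_n}\cap Q_z$ for each $z\in W_m$ by some fixed rule. List all of
these sites cube by cube, and apply Lemma \ref{lem_explore} to them on the time
interval $[mT,(m+1)T]$.

For $z\in W_m$, call $(z,m)$ \emph{closed} if the union of the sets $F_i$ with
$x_i\in Q_z$ has fewer than $N$ sites in $Q_z$ or fewer than $N$ sites in
$Q_{z+e_1}$. All other pairs in $\Z^d\times\Z$ are \emph{open}. Then
\eqref{eq_wet} holds at time $(m+1)T$ for
\[
W_{m+1}:=\bigcup\big\{\{z,z+e_1\}:z\in W_m,\ (z,m)\text{ is open}\big\}.
\]

Let $x_i\in Q_z$ and $Q\in\{Q_z,Q_{z+e_1}\}$. By \eqref{eq_explore}, Lemma
\ref{lem_growth} and the choice of $M$,
\[
\E\big[\min\{|F_i\cap Q|,M\}\mid\F_{i-1}\big]
\ge\E\min\{\zeta_T^{x_i}(Q),M\}-M\eta\ge2 .
\]
These truncated variables lie in $[0,M]$. By the Azuma--Hoeffding inequality, their
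sum over the $N$ selected sites of $Q_z$ is less than $N$ with conditional
probability at most $\gamma/2$. Since the sets $F_i$ are disjoint, $(z,m)$ is closed
with conditional probability at most $\gamma$, given everything revealed before its
turn. Consequently, for every deterministic finite set $S$ of pairs,
\begin{equation}\label{eq_closed}
\PP(\text{all pairs in }S\text{ are closed})\le\gamma^{|S|}.
\end{equation}

\smallskip
\emph{Step 2: contours.} This is the standard contour argument for oriented
percolation, as in \cite[Section 10]{D84}. If $I^{\Lambda_n}$ dies out, then $W_m$ is
eventually empty by \eqref{eq_wet}. Fix one of the $n^{d-1}$ lines parallel to $e_1$
that meet $W_0$, and label its points by their first coordinate $i$. Represent
$(i,m)$ by the diamond $D(i,m)\subset\mathbb{R}^2$, the closed $\ell^1$-ball of
radius one centered at $(2i-m,m)$. These diamonds tile the plane, and $D(i,m)$ shares
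its two upper sides with $D(i,m+1)$ and $D(i+1,m+1)$.

If $W_m$ is eventually empty, the union of the diamonds $D(i,m)$ with $i\in W_m$,
$m\ge0$, is bounded and connected. Follow its outer boundary counterclockwise,
starting with the lower left side of $D(0,0)$. This is a closed walk that uses no
side twice. It has some length $\ell$, and exactly $\ell/2$ of its steps go to the
left. The $2n$ lower sides of the bottom row are steps to the right, so $\ell\ge4n$.

A step to the left has a diamond of the union below it and a diamond outside the
union above it. The lower diamond therefore represents a closed pair. Each diamond
has two upper sides, so the walk determines at least $\ell/4$ pairs that must be
closed. There are at most $3^\ell$ possible walks of length $\ell$.

Different lines involve different pairs. Summing \eqref{eq_closed} over the choices
of one walk for each line, we get
\[
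u(\Lambda_n)\le\Big(\sum_{\ell\ge4n}3^\ell\gamma^{\ell/4}\Big)^{n^{d-1}}
\le\big(2(81\gamma)^n\big)^{n^{d-1}}\le(162\gamma)^{n^d}.
\]
With $c=\delta\,7^{-d}/(4M^2)$ we have $162\gamma\le e^{-cr^d}$ for all large $R$.
Since $|\Lambda_n|=n^dr^d$, the proposition follows.
\end{proof}

\subsection{Growth of the branching random walk}\label{ss_growth}

\begin{proof}[Proof of Lemma \ref{lem_growth}]
With probability at least $1/2$, the walk $X$ makes at most $2\lambda t$ jumps by
time $t$. Then $|X_t|\le6\lambda tr$, so $X_t$ lies in one of at most
$(12\lambda t+2)^d$ fixed cubes of the partition. Let $X_t'$ be an independent copy
of $X_t$. By symmetry, $X_t-X_t'$ has the law of $X_{2t}$. By the Cauchy--Schwarz
inequality,
\[
\PP(|X_{2t}|\le r-1)\ge\sum_{w\in\Z^d}\PP(X_t\in Q_w)^2
\ge\tfrac14(12\lambda t+2)^{-d}.
\]
If $|X_{2t}|\le r-1$, every site of $Q$ is within distance $3r-2\le R$ of $x+X_{2t}$.
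In the next unit of time, the walk $x+X$ then makes exactly one jump and lands in $Q$
with probability $\lambda e^{-\lambda}r^d/|B(R)|\ge\lambda e^{-\lambda}7^{-d}$. By
\eqref{eq_mean},
\[
\E\,\zeta^x_{2t+1}(Q)\ge
e^{2(\lambda-1)t}\cdot\tfrac14(12\lambda t+2)^{-d}\cdot\lambda e^{-\lambda}7^{-d}.
\]
The right-hand side does not depend on $R$ and tends to infinity with $t$.
\end{proof}

\section{Proof of the main result}\label{s_main}

The inequality $\rho<p_c$ is equivalent to $\lambda<1/(1-p_c)$, and
$\mu_{\lambda,R}$ is increasing in $\lambda$. So Theorem \ref{thm_main} follows from
Propositions \ref{prop_sub} and \ref{prop_super} below.

\subsection{Lower bound on the threshold}

\begin{proposition}[No percolation]\label{prop_sub}
If $0<\rho<p_c$, then $\mu_{\lambda,R}(\Perc)=0$ for all large $R$.
\end{proposition}

\begin{proof}
Choose a small $\varepsilon>0$ with $p:=\rho+\varepsilon<p_c$, and take $\delta$ and
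$R_0$ from Theorem \ref{thm_sparse}. Fix an integer $k\ge3$ with
$(6/k)^d\le\delta$. By (F2) we can then fix $L$ with
\begin{equation}\label{eq_L}
(2kL+1)^d\,\pi_p(E(0,L))\le1/2 .
\end{equation}
Let $R\ge\max\{R_0,(k+2)L\}$.

Suppose that an infinite self-avoiding path of infected sites starts at $y_0=0$. Let
$y_{i+1}$ be the last site of this path in $B(y_i,kL)$. Then $|y_{i+1}-y_i|=kL$, the
sites $y_i$ are at mutual distance at least $kL$, and all of the events $E(y_i,L)$
occur. There are at most $(2kL+1)^{dn}$ possible sequences $(y_1,\dots,y_n)$.

Fix such a sequence. The balls $B(y_i,L)$, $1\le i\le n$, are disjoint, and we claim
that their union $Z$ is $(\delta,R)$-sparse. Indeed, those that meet $B(x,R)$ have
their centers in $B(x,R+L)$. This ball is covered by at most
$\big(2(2R+1)/(kL)\big)^d$ cubes of side $kL$, and each of these contains at most one
center. Hence
\[
|Z\cap B(x,R)|\le(3L)^d\Big(\frac{2(2R+1)}{kL}\Big)^d\le\delta|B(R)| .
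\]
The event $\bigcap_{i=1}^nE(y_i,L)$ is increasing and depends only on $Z$. By Theorem
\ref{thm_sparse}, its $\mu$-probability is at most $\pi_p(E(0,L))^n$. By
\eqref{eq_L} and a union bound, the origin lies in an infinite cluster with
probability at most $2^{-n}$, for every $n$. Translation invariance gives
$\mu(\Perc)=0$.
\end{proof}

\subsection{Upper bound on the threshold}

\begin{proposition}[Percolation]\label{prop_super}
If $\rho>p_c$, then $\mu_{\lambda,R}(\Perc)=1$ for all large $R$.
\end{proposition}

\begin{proof}
Choose a small $\varepsilon>0$ with $p:=\rho-\varepsilon>p_c$, and take $\delta$ from
Theorem \ref{thm_sparse}. By that theorem, it is enough to find a set $Z$ that is
$(\delta,R)$-sparse for all large $R$ and contains an infinite cluster
$\pi_p$-almost surely. For $d\ge3$, the slab in (F3) is such a set.

For $d=2$, fix an integer $j>6/\delta$ and consider the square grid with vertex set
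$jL\Z^2$. Let $Z$ be the set of sites within distance $L$ of its lines. This set is
periodic, with density at most $2(2L+1)/(jL)\le6/j<\delta$. So for each $L$ it is
$(\delta,R)$-sparse for all large $R$.

The sites within distance $L$ of an edge $\{v,w\}$ of the grid form a
$(j+2)L\times2L$ rectangle. Call the edge \emph{good} if this rectangle is crossed
lengthwise by sites in state $1$, and the squares $B(v,L)$ and $B(w,L)$ are both
crossed in the transverse direction. Edges without a common endpoint have disjoint
rectangles. By (F4), for large $L$ the good edges percolate $\pi_p$-almost surely. If
two good edges share an endpoint $v$, their long crossings are connected inside
$B(v,L)$. Hence $Z$ contains an infinite cluster.
\end{proof}

\begin{remark}
Theorem \ref{thm_sparse} also gives two statements that are announced or sketched in
\cite{RV22}. A fixed finite set is $(\delta,R)$-sparse for large $R$, so
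$\mu_{\lambda,R}$ converges weakly to $\pi_\rho$. Also, the two proofs in this section
apply equally to the healthy sites, with $1/\lambda$ in place of $\rho$. So the
percolation threshold of the healthy sites converges to $1/p_c$.
\end{remark}

\end{document}
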